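\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath}
\begin{document}
\title{Why do the survivors' areas saturate?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the area initially occupied by those bubbles of a two-dimensional
soap froth that survive to a much later time. Simulations have suggested that
it decays with exponent $\theta=1$, with power-law corrections. We prove this
for a class of self-consistent kinetic equations that includes Fradkov's model.
The proof does not assume a scaling state, and it also establishes the linear
growth of the mean area. For the scaling state of a froth with arbitrary
correlations and rearrangement rules, we derive an exact sum rule between the
survivors' area and their topological class. It shows that the two relax with
the same power, contrary to the numerical estimate.
\end{abstract}
\maketitle

A dry soap froth squeezed between two plates is one of the few coarsening
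systems whose local law of motion is known exactly \cite{Rev}. In suitable
units of time, the area of a bubble with $n$ sides obeys von Neumann's law
\cite{vN},
\begin{equation}
\frac{da}{dt}=n-6 .
\label{vN}
\end{equation}
When a bubble vanishes, its neighbors gain or lose sides (a T2 process). Sides
can also be exchanged with no bubble vanishing (a T1 process). Eq.~(\ref{vN})
does not fix the outcome of these events, and models of the froth differ in how
they choose it. Experiments and simulations find a scaling state in which the
number of bubbles $N$ falls as $1/t$ and their mean area $\bar a$ grows as $t$.
It is natural to ask which of its properties are common to all reasonable
choices.

A sensitive probe is provided by the {\it survivors} \cite{Surv}: the bubbles
of a picture taken at time $t_i$ that still exist at a later time $t_f$. We
measure the elapsed time by $T=N(t_i)/N(t_f)$. Let $\bar a_s(T)$ and
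$\bar n_s(T)$ be the survivors' mean area and mean number of sides, both read
off the earlier picture. The fraction of that picture covered by survivors is
\begin{equation}
A_s(T)=\frac{\bar a_s(T)}{T\,\bar a(t_i)}\sim T^{-\theta}.
\label{As}
\end{equation}
It bounds from above the fraction $A_{uncr}$ never crossed by a soap film, the
analogue of the fraction of never-flipped spins in the $q=\infty$ Potts model
\cite{LD}.

A mean-field calculation in the scaling state predicted a limiting topological
distribution for the survivors \cite{Surv}, and an approximate theory of the
Potts model gave the exponent $1$ \cite{Sire}. Levitan and Domany \cite{LD}
simulated a topological model in which a T2 process is random with probability
$\alpha$ and deterministic otherwise. Their data are consistent with
$\theta=1$, with $\bar a_s$ and $\bar n_s$ approaching constants algebraically,
and they reported different powers for the two approaches. To our knowledge
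saturation has not been proved in any self-consistent model of the froth.
Counting alone does not give it, because the survivors are a biased sample. If
they were simply the largest bubbles, an exponential tail of the area
distribution would make $\bar a_s$ grow as $\ln T$, which is hard to tell from
slow saturation.

The rigorous theory of the kinetic (mean-field) equations
\cite{Fradkov,SDM} has stopped short of such questions. Fradkov's model is known
to be well posed \cite{HHNV} and to have self-similar solutions \cite{HLN}.
That its non-hexagonal solutions coarsen indefinitely was left as a conjecture
in ref.~\cite{HHNV}, and we know of no proof that they approach a self-similar
form.

In this work we first derive an exact relation between $A_s$ and $\bar n_s$,
valid for every $\alpha$. We then prove, within the kinetic theory, the linear
growth law, the value $\theta=1$ with no logarithmic factor, and the algebraic
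convergence of the whole distribution of the survivors.

Consider any infinite froth that obeys Eq.~(\ref{vN}), with areas continuous
across rearrangements. Suppose that it is in a scaling state. By this we mean
that $\bar a=t/\kappa$ with constant $\kappa$, and that $A_s$ and $\bar n_s$
depend on $t_i$ and $t_f$ only through $T=t_f/t_i$. Then
\begin{equation}
A_s(T)=\kappa\int_T^\infty\frac{\bar n_s(u)-6}{u^2}\,du .
\label{sum}
\end{equation}
To see this, fix $t_f$ and vary $t_i$. The set of survivors does not change,
and by Eq.~(\ref{As}) its mean area at time $t_i$ is $(t_f/\kappa)A_s(t_f/t_i)$.
Average Eq.~(\ref{vN}) over this set and integrate from $t_f/T'$ to $t_f/T$.
This gives $A_s(T)-A_s(T')=\kappa\int_T^{T'}(\bar n_s-6)u^{-2}du$. Finally,
$A_s(T')\to0$ as $T'\to\infty$, since a vanishing fraction of the bubbles of a
given picture covers a vanishing fraction of its area. The same two
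ingredients, scaling and von Neumann's law, were used in ref.~\cite{Chieco} to
relate moments in a single picture.

The sum rule has two consequences. First, $A_s(1)=1$ forces $\bar n_s>6$
somewhere. If $\bar n_s$ is nondecreasing, or merely stays above a constant
larger than $6$ at large $T$, then $A_s\ge c/T$ with $c>0$. If the number of
sides has an exponential tail, Jensen's inequality gives
$e^{z\bar n_s}\le T\langle e^{zn}\rangle<\infty$ for some $z>0$, so that
$A_s=O(T^{-1}\ln T)$. Under these two qualitative conditions $\theta=1$, however
slow the relaxation may be. Second, integrating Eq.~(\ref{sum}) shows that for
$\eta>0$
\begin{equation}
\bar n_s=n_\infty-\frac{b+o(1)}{T^{\eta}}
\quad\Longrightarrow\quad
\frac{\bar a_s}{t_i}=n_\infty-6-\frac{b+o(1)}{(1+\eta)\,T^{\eta}} .
\label{same}
\end{equation}
The two quantities therefore relax with the same power, and the ratio of the
amplitudes is fixed. The different powers fitted in ref.~\cite{LD} cannot both
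be asymptotic exponents of a scaling state.

We turn to the kinetic theory, and from here on do not assume scaling. Let
$f_n(a,t)$ be the number density of bubbles with area $a>0$ and $n\ge\ell$
sides, where $\ell=2$ or $3$. It obeys
\begin{equation}
\partial_tf_n+(n-6)\partial_af_n=
w_+[(n-1)f_{n-1}-nf_n]+w_-[(n+1)f_{n+1}-nf_n{\bf 1}_{n>\ell}],
\label{kin}
\end{equation}
with $f_{\ell-1}=0$ and no inflow at $a=0$. This is the forward equation of a
tagged bubble that follows Eq.~(\ref{vN}), gains a side at rate $nw_+(a,t)$,
loses one at rate $nw_-(a,t)$ if $n>\ell$, and dies when its area reaches zero.
By a solution we mean the law of this process, defined for all $t\ge0$, with
$N(t)$ positive and absolutely continuous. We put $t_i=0$ and choose units with
$N(0)=\bar a(0)=1$. We write $T=1/N(t)$ and $\lambda=\dot T/T$, and use
$\langle\cdot\rangle$ for averages over living bubbles.

The rates depend on the solution itself. We require only Euler's relation
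$\langle n\rangle=6$ and, for some constants $\rho<1$, $\epsilon>0$ and $K$,
\begin{equation}
w_+\le\rho\,w_-,\qquad
\frac{1+\epsilon}{6}\,\lambda\le w_-\le K\lambda,\qquad
w_+(0,t)\ge\epsilon\,w_+(\infty,t),
\label{hyp}
\end{equation}
with $w_+\ge0$ nondecreasing and $w_-$ nonincreasing in $a$. Euler's relation
and Eq.~(\ref{vN}) conserve the total area, so $\bar a=T$.

Here are three examples. Let $N_n$ be the number of $n$-sided bubbles and, for
$n\le5$, let $J_n=(6-n)f_n(0,t)$, so that $\sum J_n=\lambda N$. Fradkov's model,
in the form of ref.~\cite{HHNV}, has $\ell=2$, $0<\beta<2$ and
\[
w_+=\beta\Gamma,\qquad w_-=(1+\beta)\Gamma,\qquad
\Gamma=\frac{\sum(6-n)J_n}{6N-2(1+\beta)N_2}.
\]
It satisfies (\ref{hyp}) because $\lambda/6\le\Gamma\le2\lambda/(2-\beta)$. It
has a unique global, area-conserving solution for sufficiently regular,
exponentially decaying initial data that obey Euler's relation and vanish at
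$a=0$ for $n>6$ \cite{HHNV}. A froth with T2 processes only, in the spirit of
refs.~\cite{SDM}, has $\ell=3$ and
\[
w_+=\frac{J_5}{6N},\qquad w_-=\frac{3J_3+2J_4+2J_5}{6N-3N_3},
\]
so that $\lambda/3\le w_-\le\lambda$ and $w_+\le w_-/2$. Lastly, the
deterministic rule makes large bubbles less likely to lose sides \cite{det}. To
mimic this, multiply the last two rates by monotone functions of $a$ with values
in $[3/4,5/4]$, normalized to preserve the total numbers of sides gained and
lost. Then (\ref{hyp}) holds with $\rho=5/6$ and $\epsilon=1/2$. For the last
two examples we do not discuss existence; our statements hold for every solution.

Suppose that the initial state has finite moments of all orders in $a$ and $n$
and does not consist of hexagons alone. Below, $c$ and $C$ are positive
constants, independent of time, whose values may change from line to line. Our
results are the following.

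(A) The mean area grows linearly: $c(1+t)\le\bar a(t)\le C(1+t)$.

(B) $c/T\le A_s\le C/T$. Thus $\theta=1$, with no logarithmic factor.

(C) Suppose that $w_\pm$ do not depend on $a$, as in the first two examples. Let
$P_t(a,n)$ be the probability that a bubble starting from $(a,n)$ is alive at
time $t$. There are exponents $\eta>0$ and $p$, depending only on $\rho$,
$\epsilon$ and $K$, and a function $h\ge0$, such that
\begin{equation}
|\,T P_t(a,n)-h(a,n)|\le C(1+a+n)^{2p}\,T^{-\eta}.
\label{main}
\end{equation}
The survivors' distribution $TP_t(a,n)f_n(a,0)$ therefore converges to
$h(a,n)f_n(a,0)$ at the rate $T^{-\eta}$, in $L^1$ and with all its moments. In
particular
\[
A_s=\frac{a_\infty}{T}\,[1+O(T^{-\eta})],\qquad
\bar n_s=n_\infty+O(T^{-\eta}),\qquad 0<a_\infty<\infty .
\]

We begin the proof of (A) with the moments of $n$, which remain finite because
the jump rates are linear in $n$. Put $\gamma=(1-\rho)/12$. By (\ref{hyp}), the
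jumps change $n^r$ at the mean rate
\begin{align*}
&nw_+[(n+1)^r-n^r]+nw_-[(n-1)^r-n^r]{\bf 1}_{n>\ell}\\
&\qquad\le w_-[C_r-\tfrac12(1-\rho)rn^r]\le\lambda[C_r-\gamma rn^r].
\end{align*}
Deaths can only lower an unnormalized moment. Hence a bubble with $n$ sides at
time $t'<t$ satisfies
\begin{equation}
\big(E[n(t)^r;\ \mbox{alive at }t]\big)^{1/r}\le n\,[T(t')/T(t)]^\gamma+C_r .
\label{nmom}
\end{equation}
For the population, dividing by $N$ adds a term $\lambda\langle n^r\rangle$, so
$d\langle n^r\rangle/dt\le\lambda[C_r-(\gamma r-1)\langle n^r\rangle]$. Taking
$r>1/\gamma$ shows that every moment of $n$ is bounded uniformly in time.

Next we show that the froth cannot become ordered. Let $q$ be the fraction of
non-hexagons. A hexagon changes its class at a rate at least
$(1+\epsilon)\lambda$, while pentagons and heptagons become hexagons at a rate
at most $7K\lambda$. Including the change of $N$, we get
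\begin{equation}
\dot q\ge\lambda[\epsilon(1-q)-7Kq],\qquad
q\ge q_0\equiv\min\{q(0),\ \epsilon/(\epsilon+7K)\}.
\label{q}
\end{equation}
By Euler's relation, bubbles with $n\ge7$ are at most four times as numerous as
those with $n\le5$. The latter thus form a fraction at least $2c_0$, where
$c_0=q_0/10$. By Markov's inequality, a fraction at least $c_0$ has both
$n\le5$ and $a\le T/c_0$.

Let $\ln T$ increase by $\delta$ during the next time interval of length
$T/c_0$. With probability at least $e^{-10K\delta}$, such a bubble makes no jump
and therefore dies within the interval. So $1-e^{-\delta}\ge c_0e^{-10K\delta}$,
which forces $\delta\ge\delta_0$ for a constant $\delta_0>0$. Thus $T$ is
multiplied by $e^{\delta_0}$ in a time at most $T/c_0$. Summing a geometric
series gives $1+t\le CT$.

For the opposite bound, note that a living bubble has
$a(t)\le a(0)+\int_0^tn\,dt'$. Minkowski's inequality and the bound
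$N\le C/(1+t)$ just proved give, for $r\ge2$,
\begin{equation}
(N\langle a^r\rangle)^{1/r}\le C_r+\int_0^t(N\langle n^r\rangle)^{1/r}dt'
\le C_r(1+t)^{1-1/r}.
\label{amom}
\end{equation}
Since $\langle a^r\rangle\ge T^r$, it follows that $T\le C(1+t)$. This proves
(A). Eq.~(\ref{amom}) also shows that every moment of $a/T$ is bounded uniformly
in time.

Before treating the survivors we check that sides are gained often enough, which
(\ref{hyp}) does not assume. The jumps change $\binom n6$ at the mean rate
$nw_+\binom n5-6w_-\binom n6$. The average $F=\langle\binom n6\rangle$ is
bounded, and $F\ge\langle n-5\rangle=1$. Hence
$\dot F\le-\epsilon\lambda+Cw_+(0,t)$, and integration gives
\begin{equation}
\int_{t'}^tw_+(0,s)\,ds\ge c\ln[T(t)/T(t')]-C .
\label{gain}
\end{equation}

We now divide the evolution into stages. Let $\tau_j$ be the first time at which
$T=R^j$, where $R$ is a large constant. At time $\tau_j$ we describe a bubble by
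$X_j=(\xi,n)$ with $\xi=a/R^j$. Let $\nu_j$ be the normalized distribution of
$X_j$ among living bubbles, and define
\[
Q_{jk}g(x)=R^{k-j}E[g(X_k);\ \mbox{alive at }\tau_k\mid X_j=x].
\]
Then $Q_{jk}=Q_{ji}Q_{ik}$ and $\nu_j(Q_{jk}g)=\nu_k(g)$. The $\nu_j$ have
uniformly bounded moments.

The operators $Q_{jk}$ preserve the class of nonnegative functions that are
nondecreasing in both variables, which we call {\it increasing}. Indeed, two
bubbles with $a\le a'$ and $n\le n'$ can be coupled so that this order persists.
They jump independently while $n<n'$, and together as often as possible while
$n=n'$. By the monotonicity of $w_\pm$, the unmatched jumps preserve the order.

Fix an integer $p\ge2/\gamma$ and put
\[
W=(1+\xi+n)^p,\qquad V=W^2,\qquad D_L=\{W\le L\}.
\]
By (A), $\int_{\tau_j}^{\tau_{j+1}}(R^j/T)^\gamma dt\le CR^{j+1-\gamma}$.
Together with Eq.~(\ref{nmom}) and Minkowski's inequality, this bounds the $L^r$
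norm of $1+\xi+n$ after one stage, counted as zero for a dead bubble, by
$C_rR^{-\gamma}(1+\xi+n)+C_r$. Here $C_r$ is independent of $R$. For each of
$U=W,V,V^2$ we get $Q_{j,j+1}U\le CU/R+CR$. For large $R$, therefore,
\begin{equation}
Q_{j,j+1}U\le\tfrac12U+C\,{\bf 1}_{D},
\label{lyap}
\end{equation}
where $D$ is one of the sets $D_L$ and the constants now depend on $R$.

Split each stage into three parts at $T=R^{j+1/3}$ and $T=R^{j+2/3}$. By (A),
(\ref{hyp}) and (\ref{gain}) we can fix $R$ so large that the following also
hold. The first part has $\int w_+(0,t)dt\ge1$, the second lasts at least $R^j$,
and the third has $\int w_-(\infty,t)dt\ge1$. Finally,
$\langle(n-5)_+\rangle\ge1$ and the Cauchy--Schwarz inequality show that a fixed
positive fraction of the bubbles has $n\ge6$. So there is a set
$G=D_{L_0}\cap\{n\ge6\}$ with $\nu_j(G)\ge c$ for all $j$.

The central observation is that any bubble of $G$ can overtake any bubble of
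bounded size in a single stage. More precisely, for each $L$ there are
$\pi_L>0$ and $L'\ge L$ with the following property. For all $j$, all $x\in G$
and all $y=(\xi_y,n_y)\in D_L$,
\begin{equation}
{\rm Prob}\big[\mbox{alive at }\tau_{j+1},\ n=n_y,\ \xi_y+1\le\xi\le L'
\ \big|\ X_j=x\big]\ge\pi_L .
\label{steer}
\end{equation}
To prove this, choose an integer $m\ge L,L_0$ such that
$(m-6)R^j-4\tau_{j+1}\ge(L+1)R^{j+1}$ for all $j$, which is possible by (A). Let
the bubble climb monotonically to $m$ sides in the first part, make no jump in
the second, and descend monotonically to $n_y$ in the third. Its area does not
decrease in the first part, gains at least $(m-6)R^j$ in the second, and loses
at most $4\tau_{j+1}$ in the third. It ends below $L_0R^j+m\tau_{j+1}$. The total
jump rate along the way is at most $2Km\lambda$, so these histories have
probability at least $\pi_L=R^{-2Km}/(m!)^2$.

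For increasing $g$ and $k>j$, Eq.~(\ref{steer}) implies
\begin{equation}
Q_{jk}g(x)\ge\pi_L\,Q_{j+1,k}g(y),\qquad x\in G,\ y\in D_L .
\label{mono}
\end{equation}
Take $g=U$ and integrate over $x\in G$ with respect to $\nu_j$. This gives
$\sup_DQ_{ik}U\le C\nu_k(U)\le C$ for $1\le i\le k$. Outside $D$ we use
Eq.~(\ref{lyap}). The numbers $B_i=\sup(Q_{ik}U/U)$ then obey $B_k=1$,
$B_i\le\max(C,B_{i+1}/2)$ for $1\le i<k$, and $B_0\le CB_1$. So they are
bounded. Iterating $Q_{j,j+1}V\le V/2+CW$ as well, we obtain
\begin{equation}
Q_{jk}U\le CU,\qquad Q_{jk}V\le2^{j-k}V+CW .
\label{bdd}
\end{equation}

Statement (B) now follows. For $\tau_k\le t\le\tau_{k+1}$ and $j\le k$, let
\[
H^t_j(x)=T(t)R^{-j}\,{\rm Prob}[\mbox{alive at }t\mid X_j=x].
\]
This function is increasing, and $\nu_j(H_j^t)=1$. Since $H^t_k\le R$ and
$H^t_j=Q_{jk}H^t_k$, Eq.~(\ref{bdd}) gives $H_j^t\le CW$. Hence
$\bar a_s=\nu_0(\xi H^t_0)\le C$. For $k\ge1$ we also have
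$1=\nu_1(H^t_1)\le\sup_{D_L}H^t_1+C/L$, so the supremum is at least $1/2$ for a
large fixed $L$. By Eq.~(\ref{mono}), $H^t_0\ge\pi_L/2$ on $G$, and therefore
$\bar a_s\ge c$. The lower bound on $A_s$ extends to $k=0$ because $A_s$ is
nonincreasing.

We come to (C), and assume from now on that the rates do not depend on $a$.
Combining a bound like (\ref{lyap}) with a comparison of survival probabilities
is a known approach to killed processes \cite{CV,BCGM}. It is usually completed
by a Doeblin condition. Here that would require regularity in time of the
self-consistent rates, which we do not have. We use Eq.~(\ref{steer}) instead,
together with a two-norm inequality of the Lasota--Yorke type \cite{LY}.

Two bubbles with the same $n$ can now be given the same future history of sides.
Their areas then differ by a constant, so their difference in $\xi$ shrinks by a
factor $R$ per stage. Eq.~(\ref{steer}) thus extends Eq.~(\ref{mono}) as
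follows. If $g,g_*\ge0$ and $g_*(\xi,n)\le g(\xi+sR^{j+1-k},n)$ for all
$1\le s\le L'$, then
\begin{equation}
Q_{jk}g(x)\ge\pi_L\,Q_{j+1,k}g_*(y),\qquad x\in G,\ y\in D_L .
\label{shift}
\end{equation}
We write $o_L(1)$ for a quantity that depends only on $L$ and on the number of
stages elapsed, and that tends to zero with fixed $L$ as this number grows.

The first use of Eq.~(\ref{shift}) is to show that the area of a living bubble
cannot concentrate. For any $n'$ and any interval $I=[u,u+2LR^{j-k}]$,
\begin{equation}
\sup_{D_L}Q_{jk}{\bf 1}_{I\times\{n'\}}\le o_L(1).
\label{conc}
\end{equation}
To prove this, take $M>0$ and a stage $j<i\le k$, and split according to whether
$X_i\in D_M$. By Eq.~(\ref{bdd}), histories with $X_i\notin D_M$ contribute at
most $CQ_{ji}V^2/M\le C_L/M$. For $y\in D_M$, apply Eq.~(\ref{shift}) from stage
$i-1$, with $M,M'$ in place of $L,L'$. Take $g_*={\bf 1}_{I\times\{n'\}}$, and
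let $g$ be the indicator of $\xi\in I_i$, where
\[
I_i=[\,u+R^{i-k},\ u+(M'+2L)R^{i-k}\,].
\]
Integrating over $G$ gives
$Q_{ik}{\bf 1}_{I\times\{n'\}}(y)\le C_M\,\nu_k(\xi\in I_i)$. No point lies in
more than $1+\log_R(M'+2L)$ of the intervals $I_i$. So we can choose $i$ with
$\nu_k(\xi\in I_i)\le C_{L,M}/(k-j)$. Since $Q_{ji}1\le C_L$ on $D_L$, the left
side of (\ref{conc}) is at most $C_L/M+C_{L,M}/(k-j)$. As $M$ is arbitrary,
(\ref{conc}) follows.

Let $v_g(\xi,n)$ be the total variation of $g(\cdot,n)$ on $(0,\xi]$, and define
\[
|g|_0=\sup|g|/V,\qquad |g|_1=\sup v_g/V,\qquad \|g\|=|g|_0+|g|_1 .
\]
Let $\Delta_sg(\xi,n)$ be the variation of $g(\cdot,n)$ on the positive part of
$[\xi-s,\xi+s]$. Then
\begin{equation}
\sup_{D_L}Q_{jk}\Delta_sg\le o_L(1)\,|g|_1\qquad\mbox{for }s\le LR^{j-k}.
\label{osc}
\end{equation}
Indeed, $\Delta_sg\le C_L|g|_1V$, so final states outside $D_M$ contribute at
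most $C_L|g|_1/M$. Inside $D_M$ there are finitely many values of $n$. For each
of them, $\Delta_sg$ is at most the mass that the Stieltjes measure $dv_g$ gives
to $[\xi-s,\xi+s]$. By Fubini's theorem and Eq.~(\ref{conc}), these states
contribute at most $C_M|g|_1\,o_L(1)$. Again $M$ is arbitrary.

Eq.~(\ref{osc}) has two consequences. The first comes from taking
$g_*=(g-\Delta_sg)_+$ with $s=L'R^{j+1-k}$ in Eq.~(\ref{shift}). For every
$g\ge0$,
\begin{equation}
Q_{jk}g(x)\ge\pi_L\big[Q_{j+1,k}g(y)-o_L(1)|g|_1\big],\qquad
x\in G,\ y\in D_L .
\label{mimic}
\end{equation}
The second is that, for every $g$,
\begin{equation}
|Q_{jk}g|_1\le C|g|_0+\omega(k-j)\,|g|_1,
\label{LY}
\end{equation}
where $\omega$ is bounded and tends to zero at infinity. In particular,
$\|Q_{jk}g\|\le C\|g\|$.

To derive (\ref{LY}), fix a history of sides and vary the initial scaled area
$\zeta$ over $(0,\xi]$. The bubble survives exactly when $\zeta$ exceeds a
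threshold, and its final scaled area is $\zeta R^{j-k}$ plus a constant. The
variation in $\zeta$ of $g(X_k){\bf 1}_{\rm alive}$ is therefore zero unless the
bubble with $\zeta=\xi$ survives. If it does, let $X_k$ denote its final state.
The variation then consists of a jump at the threshold, which is at most
$|g|_0V(X_k)$, and of a remainder. The remainder is bounded both by
$|g|_1V(X_k)$ and by $\Delta_sg(X_k)$ with $s=\xi R^{j-k}$.

Now average over histories. By Eq.~(\ref{bdd}), the jump contributes at most
$C|g|_0V$ and the remainder at most $C|g|_1V$. On $D_L$, Eq.~(\ref{osc})
improves the last bound to $o_L(1)|g|_1$. Outside $D_L$, the second inequality
of (\ref{bdd}) improves it to $(2^{j-k}+C/L)|g|_1V$. Since $L$ is arbitrary,
this proves (\ref{LY}).

We can now show that the dynamics loses its memory at an algebraic rate: for
some $\eta>0$,
\begin{equation}
\|Q_{jk}\phi\|\le CR^{-\eta(k-j)}\|\phi\|\qquad\mbox{whenever }\nu_k(\phi)=0 .
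\label{gap}
\end{equation}
Let $\|\phi\|\le1$ and $\phi_i=Q_{ik}\phi$. The positive and negative parts of
$\phi_i$ have $\|\phi_i^\pm\|\le C$ and a common mean
$\mu_i=\nu_i(\phi_i^\pm)$. For $r\ge1$ and $i+r\le k$, put
$g_\pm=\phi_{i+r}^\pm$. Since $\phi_i=Q_{i,i+r}(g_+-g_-)$,
\[
\mu_{i+r}-\mu_i=\nu_i\big(\min\{Q_{i,i+r}g_+,\ Q_{i,i+r}g_-\}\big)\ge0 .
\]
For both signs we have
\[
\mu_{i+r}=\nu_{i+1}(Q_{i+1,i+r}g_\pm)\le\sup_{D_L}Q_{i+1,i+r}g_\pm+C/L .
\]
By Eq.~(\ref{mimic}), the minimum above is at least $\pi_L(\mu_{i+r}-e)$ on $G$,
where $e=C/L+o_L(1)$ and the last term vanishes as $r\to\infty$. Hence
$(\mu_i-e)_+\le(1-c\pi_L)(\mu_{i+r}-e)_+$, and by iteration
\[
\mu_i\le e+C(1-c\pi_L)^{\lfloor(k-i)/r\rfloor}.
\]
Choosing first $L$, then $r$, then $k-i$ large, we see that $\mu_i\to0$ as
$k-i\to\infty$, uniformly in $i$ and $\phi$.

To pass from means to pointwise values, integrate Eq.~(\ref{mimic}) for $g_\pm$
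over $x\in G$. This gives $|\phi_{i+1}|\le o_L(1)+C\mu_{i+r}/\pi_L$ on $D_L$.
Outside $D_L$, Eq.~(\ref{bdd}) gives $|\phi_{i+1}|\le C(2^{-r}+1/L)V$. The same
order of choices shows that $|\phi_j|_0\to0$ uniformly as $k-j\to\infty$; for
$j=0$ we use $|\phi_0|_0\le C|\phi_1|_0$. By Eq.~(\ref{LY}),
$|\phi_j|_1\le C|\phi_{j+r}|_0+C\omega(r)$, so this tends to zero too. There is
therefore an $r_0$ such that $\|\phi_j\|\le1/2$ whenever $k-j\ge r_0$. The
condition of zero mean is preserved by $Q_{jk}$, so the estimate can be
iterated. This proves (\ref{gap}) with $\eta=\ln2/(r_0\ln R)$.

Apply Eq.~(\ref{gap}) to $\phi=H_k^t-1$, for $\tau_k\le t\le\tau_{k+1}$. This
function has zero mean, and $\|\phi\|\le C$ because $H_k^t$ is increasing and
bounded by $R$. Since $Q_{0k}1=H_0^{\tau_k}$, we obtain
\[
|H_0^t-H_0^{\tau_k}|\le CR^{-\eta k}\,V .
\]
These bounds are summable in $k$. As $H_0^t=TP_t$, they give Eq.~(\ref{main}).
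The limit $a_\infty=\nu_0(\xi h)$ is positive by (B).

It remains to free $\eta$ from the initial state. The constants $R$ and $r_0$
depend on that state only through $q_0$ and through bounds on the moments of $n$
and $a/T$ up to order $4p$. By Eq.~(\ref{q}) and the differential inequality for
$\langle n^r\rangle$, the bounds on $q$ and on the moments of $n$ eventually
depend only on $\rho$, $\epsilon$ and $K$. From such a time $t'$ onward,
$t-t'\le CT$ with a constant of the same kind. Eq.~(\ref{amom}), restarted at
$t'$, then gives such bounds for the moments of $a/T$ as well, since its initial
term becomes negligible. We may therefore apply Eq.~(\ref{main}) from a
sufficiently late starting time, after rescaling $a$ and $t$, with an $\eta$
that depends only on $\rho$, $\epsilon$ and $K$. The Markov property and
Eq.~(\ref{nmom}) carry the estimate back to $t=0$, changing only $C$. This
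completes the proof of (C).

Large Potts simulations give the value $1$ for the persistence exponent at
$q=\infty$ \cite{Hennecke}. In real froth $A_{uncr}$ decays faster
\cite{Tam97}, with an exponent $1.30\pm0.01$ that has been attributed to the
motion of the bubbles \cite{Tam00}. This does not conflict with our results,
because $A_s$ is only an upper bound on $A_{uncr}$. A survivor that drifts away
from its original position still counts in $A_s$.

Statements (A)--(C) concern the kinetic theory, which neglects correlations
between neighbors. For the full topological model we have obtained the sum rule
and its consequences, but we have not proved that $\bar a_s$ converges. Nor does
the proof give a useful numerical value of $\eta$. Eq.~(\ref{same}) offers a way
to measure it. Once $\bar n_s$ has been fitted, no free parameter is left for
$\bar a_s$, so a joint fit would show whether a simulation or an experiment has
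reached its asymptotic regime.

\end{document}
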